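\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[A scalar proof of the Ashbaugh--Benguria inequality]{A scalar proof of the Ashbaugh--Benguria inequality for reciprocal sums of Neumann eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Li and Tang showed that balls are the only minimizers of $1/\mu_1+\cdots+1/\mu_m$ among bounded Lipschitz domains of given volume in $\mathbb R^m$, where the $\mu_k$ are the nonzero Neumann eigenvalues. We give a short proof that uses no matrices. Once the Rayleigh inequalities for Weinberger's trial functions are added with suitable weights, a single scalar mass transplantation yields both the inequality and its equality case.
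\end{abstract}

\maketitle

\section{Introduction}

In what follows, $m\geq2$ and $\Omega\subset\R^m$ is a bounded Lipschitz domain; in particular, it is open and connected. The Neumann problem
\[
\begin{cases}
        -\Delta u=\mu u & \text{in }\Omega,\\
        \partial_\nu u=0 & \text{on }\partial\Omega,
\end{cases}
\]
taken in its weak form on $H^1(\Omega)$, has eigenvalues
\[
        0=\mu_0(\Omega)<\mu_1(\Omega)\leq\mu_2(\Omega)\leq\cdots,
\]
each repeated according to its multiplicity. The letter $B$ stands for a ball with $|B|=|\Omega|$.

The inequality $\mu_1(\Omega)\leq\mu_1(B)$ was proved by Szeg\H{o} \cite{Sze54} for simply connected planar domains and by Weinberger \cite{Wei56} in general. For the domains he considered, Szeg\H{o}'s method also shows that the disk minimizes $1/\mu_1+1/\mu_2$. Ashbaugh and Benguria proposed the following extension to all dimensions and topologies.

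\begin{conjecture}[\cite{AB93}]\label{conj:AB}
Every smooth bounded domain $\Omega\subset\R^m$ satisfies
\begin{equation}\label{eq:AB}
        \sum_{k=1}^m\frac1{\mu_k(\Omega)}\geq\frac m{\mu_1(B)},
\end{equation}
and only balls give equality.
\end{conjecture}

Xia and Wang \cite{XW23} obtained the sharp bound for the sum of the first $m-1$ reciprocals. Conjecture~\ref{conj:AB} was settled in 2026 by He, Li and Tang \cite{HLT26}, who compared the full mass and stiffness matrices of Weinberger's trial functions with those of the ball. Their method has since been applied to curved space forms by You and Zhang \cite{YZ26}, to stability by Li and Wang \cite{LW26}, to the eigenvalues $\mu_2,\ldots,\mu_{m+1}$ by Chen and Yang \cite{CY26}, and to rank-one symmetric spaces by Meng \cite{Meng26}. All the earlier proofs of \eqref{eq:AB} that we know of go through this matrix comparison.

The purpose of this paper is to give a simpler proof of the theorem of He, Li and Tang, in its full generality.

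\begin{theorem}[{\cite[Theorem~1.2]{HLT26}}]\label{thm:main}
For $m\geq2$, inequality \eqref{eq:AB} holds for every bounded Lipschitz domain $\Omega\subset\R^m$. It is an equality exactly when $\Omega$ is a ball.
\end{theorem}

\subsection{Proof strategy}
Scale so that $B$ is the unit ball, and write $\mu_k=\mu_k(\Omega)$ and $\theta=x/|x|$. Let $P_1,\ldots,P_m$ be Weinberger's trial functions, normalized so that $P_k=\theta_k$ on $\partial B$. For a suitable choice of origin and axes, Rayleigh's principle gives
\[
        \int_\Omega\bigl(|\nabla P_k|^2-\mu_kP_k^2\bigr)\,dx\geq0,
        \qquad k=1,\ldots,m.
\]
We would like to add these inequalities and replace $\Omega$ by $B$. Mass transplantation allows this if the integrand lies above some constant in $B$ and below it outside, so the integrand should be constant on $\partial B$. On that sphere the $k$th integrand equals $1-(1+\mu_k)\theta_k^2$. Since $\sum_k\theta_k^2=1$, this dictates the weights, and we take
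\[
        F=\sum_{k=1}^m\frac{|\nabla P_k|^2-\mu_kP_k^2}{1+\mu_k}.
\]
Although $F$ need not be radial, it has $B$ as a superlevel set. Hence
\[
        0\leq\int_\Omega F\,dx\leq\int_BF\,dx,
\]
and evaluating the last integral leads to the theorem.

The trial functions, the centering and the idea of mass transplantation are Weinberger's \cite{Wei56}. The axes are chosen as by Xia and Wang \cite{XW23}, who add the same Rayleigh inequalities with the weights $1/\mu_k$ and lose one term in estimating the angular part. The pointwise bounds \eqref{eq:inside} and \eqref{eq:outside} below, which compare each quantity with its value on $\partial B$ in the same direction, also underlie the matrix estimates of \cite{HLT26}.

The new ingredient is the choice of weights $1/(1+\mu_k)$. In \cite{HLT26}, the angular terms are integrated into a trace-free defect matrix. Controlling it takes two comparisons in the Loewner order, Hersch's trace principle \cite{Her61}, the operator monotonicity of inversion, and a trace inequality together with its equality case. With the present weights the angular terms cancel at each point, before any integration, and none of these steps is needed. Nor is it necessary to check that the trial functions are linearly independent.

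\subsection{Organization of the paper}
Two elementary tools are recorded in Section~\ref{sec:tools}, and the trial functions are described in Section~\ref{sec:radial}. The proof of Theorem~\ref{thm:main} occupies Section~\ref{sec:proof}. Section~\ref{sec:future} raises a question suggested by the weights.

\section{Scalar tools for reciprocal eigenvalue sums}\label{sec:tools}

Let $v_0,v_1,\ldots$ be an orthonormal basis of $L^2(\Omega)$ consisting of real Neumann eigenfunctions, where $v_j$ has eigenvalue $\mu_j(\Omega)$ and $v_0$ is constant. Rayleigh's principle states that
\[
        \int_\Omega|\nabla f|^2\,dx\geq\mu_k(\Omega)\int_\Omega f^2\,dx
\]
for every $f\in H^1(\Omega)$ orthogonal in $L^2(\Omega)$ to $v_0,\ldots,v_{k-1}$. The first lemma is the rotation step of \cite[Section~2]{XW23}.

\begin{lemma}\label{lem:axes}
If $P\in H^1(\Omega;\R^m)$ and $\int_\Omega P\,dx=0$, then $\R^m$ has an orthonormal basis $e_1,\ldots,e_m$ for which the components $P_k=e_k\cdot P$ satisfy
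\begin{equation}\label{eq:Rayleigh}
        \int_\Omega\bigl(|\nabla P_k|^2-\mu_k(\Omega)P_k^2\bigr)\,dx\geq0,
        \qquad k=1,\ldots,m.
\end{equation}
\end{lemma}

\begin{proof}
Put $b_j=\int_\Omega v_jP\,dx\in\R^m$, so that $b_0=0$. For $k=m,m-1,\ldots,1$ in turn, pick a unit vector $e_k$ orthogonal to the $m-1$ vectors
\[
        b_1,\ldots,b_{k-1},\ e_{k+1},\ldots,e_m.
\]
Then $\int_\Omega v_jP_k\,dx=e_k\cdot b_j=0$ for $0\leq j<k$, and Rayleigh's principle applies.
\end{proof}

The second tool is the inequality
\begin{equation}\label{eq:scalar}
        \frac{\lambda-\mu}{1+\mu}
        \leq\frac{\lambda^2}{1+\lambda}\left(\frac1\mu-\frac1\lambda\right),
        \qquad \lambda,\mu>0.
\end{equation}
It holds because the right side minus the left side equals
\[
        \frac{(\lambda-\mu)^2}{\mu(1+\mu)(1+\lambda)}.
\]

\section{The radial trial functions}\label{sec:radial}

From now on $B$ is the unit ball centered at the origin, $\lambda=\mu_1(B)$, $r=|x|$ and $\theta=x/r$. We use the classical description of the first eigenspace of the ball; see \cite{Wei56} or \cite[Section~2]{XW23}. The number $\sqrt\lambda$ is the first positive critical point of $t^{1-m/2}J_{m/2}(t)$, where $J_{m/2}$ is the Bessel function. The eigenvalue $\lambda$ has multiplicity $m$, with eigenfunctions
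\[
        u_k=g(r)\theta_k\in C^\infty(\overline B),
        \qquad
        g(r)=\frac{r^{1-m/2}J_{m/2}(\sqrt\lambda\,r)}{J_{m/2}(\sqrt\lambda)}.
\]
In particular, $g$ increases strictly from $g(0)=0$ to $g(1)=1$, and $g'(1)=0$.

\begin{lemma}\label{lem:radial}
For $0<r<1$ we have $r\leq g(r)<1$.
\end{lemma}

\begin{proof}
Only the lower bound needs proof. On the half-ball $B\cap\{x_1>0\}$, the function $w=u_1-x_1=(g(r)-r)\theta_1$ satisfies $-\Delta w=\lambda u_1>0$, and it vanishes on the boundary. By the minimum principle, $w\geq0$ there.
\end{proof}

Following Weinberger, let $G=g$ on $[0,1]$ and $G=1$ on $[1,\infty)$, and define
\[
        P(x)=G(r)\theta,\qquad P(0)=0.
\]
This field is continuous, smooth on $\overline B$, and equal to $x/|x|$ outside $B$, so it is Lipschitz on $\R^m$. In any orthonormal basis $e_1,\ldots,e_m$ its components are $P_k=G(r)\theta_k$, and
\[
        \nabla P_k=G'(r)\theta_k\,\theta+\frac{G(r)}r\,(e_k-\theta_k\theta).
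\]
The two terms are orthogonal, whence
\begin{equation}\label{eq:gradient}
        |\nabla P_k|^2=G'(r)^2\theta_k^2+\frac{G(r)^2}{r^2}\,(1-\theta_k^2).
\end{equation}
On $B$, the function $P_k$ is a Neumann eigenfunction. Therefore
\begin{equation}\label{eq:ball}
        \int_BP_k^2\,dx=a,\qquad\int_B|\nabla P_k|^2\,dx=\lambda a,
\end{equation}
where $a>0$ is independent of $k$ by symmetry.

\section{Proof of the main result}\label{sec:proof}

We begin with Weinberger's centering lemma \cite{Wei56}. The proof by minimization follows Laugesen \cite{Lau21}.

\begin{lemma}\label{lem:center}
There is a point $p\in\R^m$ with $\int_\Omega P(x-p)\,dx=0$.
\end{lemma}

\begin{proof}
The function $\Phi(x)=\int_0^{|x|}G(t)\,dt$ is $C^1$, with $\nabla\Phi=P$ and $\Phi(x)\geq|x|-1$. Thus $p\mapsto\int_\Omega\Phi(x-p)\,dx$ is $C^1$ and tends to infinity with $|p|$. Its gradient $-\int_\Omega P(x-p)\,dx$ vanishes at a minimum point.
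\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides of \eqref{eq:AB} scale in the same way under dilations, so we may assume that $\Omega$ has the volume of the unit ball $B$. Write $\mu_k=\mu_k(\Omega)$.

\medskip
\noindent\textbf{Step 1. The weighted Rayleigh bound.}
By Lemma~\ref{lem:center}, we may translate $\Omega$ so that $\int_\Omega P\,dx=0$. Take coordinates in the basis given by Lemma~\ref{lem:axes}, and define the bounded function
\[
        F=\sum_{k=1}^m\frac{|\nabla P_k|^2-\mu_kP_k^2}{1+\mu_k}
\]
on $\R^m\setminus\{0\}$. By \eqref{eq:Rayleigh}, we have $\int_\Omega F\,dx\geq0$.

\medskip
\noindent\textbf{Step 2. Mass transplantation.}
Lemma~\ref{lem:radial} and \eqref{eq:gradient} give
\begin{alignat}{3}
        |\nabla P_k|^2&\geq1-\theta_k^2,&\qquad P_k^2&\leq\theta_k^2
        &\qquad&\text{for }0<r<1,\label{eq:inside}\\
        |\nabla P_k|^2&\leq1-\theta_k^2,&\qquad P_k^2&=\theta_k^2
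        &\qquad&\text{for }r\geq1.\label{eq:outside}
\end{alignat}
The second inequality in \eqref{eq:inside} is strict when $\theta_k\neq0$, and at each point this is so for some $k$. Hence $F>C$ for $0<r<1$ and $F\leq C$ for $r\geq1$, where
\[
        C=\sum_{k=1}^m\frac{1-\theta_k^2-\mu_k\theta_k^2}{1+\mu_k}
         =\sum_{k=1}^m\frac1{1+\mu_k}-1
\]
is a constant. Since $|\Omega|=|B|$, it follows that
\begin{equation}\label{eq:transplant}
        \int_BF\,dx-\int_\Omega F\,dx
        =\int_{B\setminus\Omega}(F-C)\,dx+\int_{\Omega\setminus B}(C-F)\,dx
        \geq0,
\end{equation}
with equality only if $|B\setminus\Omega|=0$.

\medskip
\noindent\textbf{Step 3. The reciprocal sum.}
Using Step~1, \eqref{eq:transplant}, \eqref{eq:ball} and \eqref{eq:scalar}, in that order, we obtain
\begin{equation}\label{eq:chain}
        0\leq\int_\Omega F\,dx\leq\int_BF\,dx
        =a\sum_{k=1}^m\frac{\lambda-\mu_k}{1+\mu_k}
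        \leq\frac{a\lambda^2}{1+\lambda}
        \left(\sum_{k=1}^m\frac1{\mu_k}-\frac m\lambda\right).
\end{equation}
This is \eqref{eq:AB}.

\medskip
\noindent\textbf{Step 4. The equality case.}
Balls give equality because $\lambda$ has multiplicity $m$. If $\Omega$ gives equality, then every member of \eqref{eq:chain} is zero, so $|\Omega\setminus B|=|B\setminus\Omega|=0$ by Step~2. The open sets $\Omega\setminus\overline B$ and $B\setminus\overline\Omega$ then have measure zero and must be empty. Thus $\overline\Omega=\overline B$. A Lipschitz domain is the interior of its closure, because near each boundary point it is the region on one side of a continuous graph. Therefore $\Omega=B$.
\end{proof}

\section{Open problems and further directions}\label{sec:future}

Keep the normalization $|\Omega|=|B|$, with $B$ the unit ball. Without its last inequality, \eqref{eq:chain} is the case $s=1$ of
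\begin{equation}\label{eq:shift}
        \sum_{k=1}^m\frac1{s+\mu_k(\Omega)}\geq\frac m{s+\lambda}.
\end{equation}
For $m=2$, this case is equivalent to the bilinear constraint on $(\mu_1,\mu_2)$ that Li and Wang \cite[Section~7]{LW26} derived by the matrix method. It implies \eqref{eq:shift} for all $s\in[0,1]$. Indeed, for such $s$ the function $t\mapsto(s+t)/(1+t)$ is nondecreasing on $(0,\infty)$, and so
\[
        \frac{\lambda-\mu}{1+\mu}
        \leq\frac{s+\lambda}{1+\lambda}\cdot\frac{\lambda-\mu}{s+\mu}.
\]

On the other hand, \eqref{eq:shift} can fail for large $s$. The rectangle with sides $\sqrt{2\pi}$ and $\sqrt{\pi/2}$, whose shape is the one used for eigenvalue sums in \cite[p.~569]{AB93}, has $\mu_1=\pi/2$ and $\mu_2=2\pi$, while $\lambda=3.3899\ldots$ for the unit disk. At $s=7$ the left side of \eqref{eq:shift} is $0.1919\ldots$ and the right side is $0.1924\ldots$. It would be interesting to determine, in each dimension, the largest range of $s$ for which \eqref{eq:shift} holds for all domains.

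\end{document}
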